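# Residual dynamics and vorticity determine dissipation in coupled nonlinear Langevin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In strongly coupled linear Langevin systems, the entropy production rate (EPR) converges to that of the residual degrees of freedom. We prove that the same holds for smooth confining nonlinear forces, including those with limit cycles or several attractors, at any fixed noise strength. The EPR has an asymptotic expansion to all orders in the inverse coupling strength, and we give its first-order coefficient explicitly. For unequal temperatures or nonreciprocal coupling, an additional term grows linearly with the coupling. Its slope is independent of the internal forces and vanishes exactly when the coupling obeys detailed balance. At finite coupling, and for area-contracting drifts, we express the EPR as a time integral of a vorticity correlation and derive a sharp upper bound. For networks of two-dimensional units, this turns the known linear formula into an inequality for nonlinear, non-identical units. A solvable example shows that linearization can predict an $n$-fold saving when $n$ strongly coupled units in fact dissipate almost $n$ times more.

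## I. INTRODUCTION

Active elements such as hair bundles and molecular motors rarely work alone. Whether coupling them saves energy can be read from the steady-state entropy production rate (EPR). For nonlinear elements this quantity is hard to obtain, because the stationary density is usually unknown.

Kharbanda, Burnet, and Sabass [1] recently settled the strong-coupling problem for linear forces and reciprocal coupling at equal temperatures. They found $\Phi=\Phi_{\rm res}+K/\omega+O(\omega^{-2})$, where $\omega$ is the coupling strength and $\Phi_{\rm res}$ is the EPR of the degrees of freedom (DoF) that the coupling leaves free. For identical two-dimensional units they obtained the EPR at every $\omega$. Their derivation uses Gaussian statistics. They observed a similar limit in nonlinear simulations, and left open both the nonlinear theory and finite coupling in higher dimensions.

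Several other results bear on these questions. Burnet *et al.* [2] analyzed a family of circular limit-cycle oscillators and found that coupling can either raise or lower the EPR. Trajectories of stiffly constrained diffusions are known to converge on finite time intervals [3,4]. This does not imply convergence of the EPR, which can retain contributions from eliminated variables [5–7]. At fixed parameters, the EPR has been bounded above in terms of the nonconservative force [8]. De and Godec [9] bounded it by a weighted vorticity together with a term that involves the stationary current. The geometric role of the vorticity is developed in Ref. [10].

In this article, we prove the strong-coupling law of Ref. [1] for nonlinear forces, to all orders, and determine exactly which linear couplings give a finite limit. We also derive a finite-coupling bound that involves only first derivatives of the drift. Several of our tools are classical. The expansion uses Poisson-equation correctors [11]. The bound uses the extension of the Fokker–Planck operator to differential forms [12,13], and an argument modeled on the Helffer–Sjöstrand approach to variance bounds [14]. For linear forces, our two-form equation reduces to an antisymmetric Lyapunov equation of the type introduced in Ref. [15].

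## II. SETUP

### A. Dynamics and EPR

We collect the coordinates of $n$ units in $\mathbf x\in\mathbb R^N$ and consider

$$
\dot{\mathbf x}=\mathbf f(\mathbf x)+\sqrt{2\mathbf D}\,\boldsymbol\eta,\qquad \mathbf f(\mathbf x)=\mathbf F(\mathbf x)-\omega\mathbf L\mathbf x. \tag{1}
$$

Here $\mathbf F$ is the uncoupled drift, $\mathbf L$ is the coupling matrix, $\mathbf D$ is constant and positive definite, and $\boldsymbol\eta$ is standard white noise. Let $p$ be the stationary density and $\langle\cdot\rangle$ the stationary average. The local mean velocity and the EPR are

$$
\boldsymbol\nu=\mathbf f-\mathbf D\nabla\ln p,\qquad \Phi(\omega)=\langle\boldsymbol\nu\cdot\mathbf D^{-1}\boldsymbol\nu\rangle. \tag{2}
$$

### B. Coupled and residual variables

Let $\mathcal P$ be the class of smooth functions that, together with each of their derivatives, grow at most polynomially. We make three assumptions throughout.

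(i) The components of $\mathbf F$ belong to $\mathcal P$.

(ii) The matrix $e^{-t\mathbf L}$ converges as $t\to\infty$. Equivalently, $\mathbf L=\operatorname{diag}(\boldsymbol\Lambda,\mathbf 0)$ in suitable linear coordinates $\mathbf x=(\mathbf u,\mathbf v)$, with $-\boldsymbol\Lambda$ Hurwitz.

(iii) There are a positive-definite matrix $\boldsymbol\Pi$ and constants $c,C>0$, $\omega_0\ge0$ such that

$$
\mathbf x\cdot\boldsymbol\Pi\mathbf f(\mathbf x)\le C-c|\mathbf x|^2\quad\text{for all }\mathbf x\text{ and all }\omega\ge\omega_0. \tag{3}
$$

We take $\omega\ge\omega_0$. In comparisons with $\Phi(0)$, we also assume an inequality of the form (3) at $\omega=0$.

Following Ref. [1], we call $\mathbf u$ the coupled and $\mathbf v$ the residual variables. The residual dynamics is

$$
\dot{\mathbf v}=\mathbf R(\mathbf v)+\sqrt{2\mathbf D_{vv}}\,\boldsymbol\eta_v,\qquad \mathbf R(\mathbf v)=\mathbf F_v(\mathbf 0,\mathbf v). \tag{4}
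$$

Its generator, stationary density, mean velocity, and EPR carry the subscript "res". Inside $\langle\cdot\rangle_{\rm res}$, functions are evaluated at $\mathbf u=\mathbf 0$.

Assumption (iii) holds whenever $\mathbf F$ has a bounded Jacobian and $\mathbf R$ obeys an inequality of the form (3), as shown in Appendix A. It therefore includes all linear systems with a Hurwitz residual drift, which is the setting of Ref. [1]. It places no restriction on the dynamics in any bounded region.

### C. Balanced coupling and vorticity

We call the coupling *balanced* if

$$
\mathbf L\mathbf D=\mathbf D\mathbf L^\top. \tag{5}
$$

This is the usual detailed-balance condition for a linear drift [16], imposed on the coupling alone. It holds for reciprocal coupling between variables at equal temperature. We assume Eq. (5) in Secs. III and IV and drop it in Sec. V.

For balanced coupling we use the coordinates $\mathbf D^{-1/2}\mathbf x$, in which $\mathbf D=\mathbf I$ and $\mathbf L$ is symmetric and positive semidefinite. We then define the vorticity and the contraction matrix,

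$$
\Omega_{ab}=\partial_af_b-\partial_bf_a,\qquad H_{ab}=-\tfrac12(\partial_af_b+\partial_bf_a). \tag{6}
$$

The coupling leaves $\Omega$ unchanged and adds $\omega\mathbf L$ to $\mathbf H$. For antisymmetric matrices we write $w\cdot z=\sum_{a<b}w_{ab}z_{ab}$.

## III. TWO-DIMENSIONAL SYSTEMS

The results of this section are proved in Appendix D.

### A. Vorticity bounds the EPR from both sides

For a single planar system, let $\Omega=\partial_xf_y-\partial_yf_x$ and $\gamma=-\nabla\cdot\mathbf f$. Then

$$
\frac{\langle\Omega\rangle^2}{\langle\gamma\rangle}\le\Phi\le\Big\langle\frac{\Omega^2}{\gamma}\Big\rangle, \tag{7}
$$

where the upper bound requires $\inf\gamma>0$. For a linear drift the two sides coincide and give the modal EPR in Eq. (13) of Ref. [1].

### B. Networks at finite coupling

Now take $n\ge2$ planar units $(x_i,y_i)$, not necessarily identical. The $y_i$ are coupled through a symmetric graph Laplacian $\mathbf K$ with eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$. Let $\Omega_i$, $\gamma_i$, and $\mathbf H_i$ refer to the uncoupled drift of unit $i$. Suppose that, for all $i$ and all states,

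$$
\mathbf H_i\succeq\operatorname{diag}(\alpha,\delta),\qquad \alpha>0,\quad\alpha+\delta>0,\quad 2\delta+\omega\lambda_2>0. \tag{8}
$$

Although the nonlinear network has no independent modes, its EPR obeys

$$
\Phi(\omega)\le\sum_i\langle\Omega_i^2\rangle\big[(\alpha+\delta+\omega\mathbf K)^{-1}\big]_{ii}
\le\sum_{m=1}^n\frac{\Omega_{\max}^2}{\alpha+\delta+\omega\lambda_m}, \tag{9}
$$

where $\Omega_{\max}=\max_i\sup|\Omega_i|$. Both inequalities are equalities for identical linear units with $\mathbf H_i=\operatorname{diag}(\alpha,\delta)$. A lower bound holds even without condition (8):

$$
\Phi(\omega)\ge\frac{\big(\sum_i\langle\Omega_i\rangle\big)^2}{\sum_i\langle\gamma_i\rangle+\omega\operatorname{tr}\mathbf K}. \tag{10}
$$

For identical units with single-unit EPR $\Phi_1>0$ on a connected graph, Eq. (9) gives

$$
\frac{\Phi(\omega)}{\Phi(0)}\le\frac{\Omega_{\max}^2}{\Phi_1}\left[\frac1{n(\alpha+\delta)}+\frac1{\omega\lambda_2}\right]. \tag{11}
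$$

For bounded vorticity, this supplies an explicit network size and coupling strength beyond which dissipation is reduced.

### C. Example: FitzHugh–Nagumo units

Let $\mathbf F_i=(-\alpha x_i-\theta y_i,\ \theta x_i+\mu y_i-y_i^3)$ with $0<\mu<\alpha$. The unit is bistable for $\mu>\theta^2/\alpha$. Equation (3) holds with $\boldsymbol\Pi=\mathbf I$, and we have $\Omega_i=2\theta$ and $\delta=-\mu$. Hence $\Phi(\omega)\le4\theta^2\sum_m(\alpha-\mu+\omega\lambda_m)^{-1}$ whenever $\omega\lambda_2>2\mu$.

## IV. SYSTEMS OF ARBITRARY DIMENSION

### A. An exact formula at finite coupling

Let $\mathcal G(\mathbf x)$ act on antisymmetric matrices by $\mathcal Gw=\mathbf Hw+w\mathbf H$. Its eigenvalues are the sums $h_a+h_b$, $a<b$, of the eigenvalues $h_1\le h_2\le\dots$ of $\mathbf H$. In this subsection only, we assume that the drift contracts areas [17]:

$$
h_1(\mathbf x)+h_2(\mathbf x)\ge\gamma_0>0\quad\text{for all }\mathbf x. \tag{12}
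$$

One expanding direction is allowed. Let $\mathbf J_t$ be the tangent map along a stationary trajectory, defined by $\dot{\mathbf J}_t=(\partial\mathbf f/\partial\mathbf x)(\mathbf x_t)\mathbf J_t$ and $\mathbf J_0=\mathbf I$. We prove in Appendix D that

$$
\Phi(\omega)=\int_0^\infty\big\langle\Omega(\mathbf x_0)\cdot\mathbf J_t^\top\Omega(\mathbf x_t)\mathbf J_t\big\rangle\,dt, \tag{13}
$$

$$
\Phi(\omega)\le\langle\Omega\cdot\mathcal G^{-1}\Omega\rangle. \tag{14}
$$

In contrast to the bound of Ref. [9], Eq. (14) contains no term that depends on the current. The price is condition (12).

For linear forces, the right side of Eq. (14) is nonincreasing in $\omega$. This limits how far coupling can raise the EPR in any dimension. If condition (12) holds at $\omega$, then

$$
\Phi(\omega')\le\big(1+\|\Omega\|^2/\gamma_0^2\big)\,\Phi(\omega)\quad\text{for all }\omega'\ge\omega, \tag{15}
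$$

where $\|\cdot\|$ is the operator norm.

### B. The strong-coupling limit

Our main result needs only assumptions (i)–(iii) and balanced coupling. There are constants $K_1,K_2,\dots$ such that, for every $M\ge0$,

$$
\Phi(\omega)=\Phi_{\rm res}+\sum_{j=1}^M\frac{K_j}{\omega^j}+O(\omega^{-M-1}). \tag{16}
$$

Each $K_j$ is an average over the residual steady state, given by a recursion in Appendix B. The velocity field converges as well (Appendix C):

$$
\big\langle|\boldsymbol\nu-(\mathbf 0,\boldsymbol\nu_{\rm res})|^2\big\rangle=O(\omega^{-1}). \tag{17}
$$

In particular, the EPR carried by the coupled DoF vanishes.

The criterion of Ref. [1] therefore extends to nonlinear units. Every sufficiently strong coupling lowers the EPR if $\Phi_{\rm res}<\Phi(0)$, and raises it if $\Phi_{\rm res}>\Phi(0)$.

### C. First-order correction

Rotate the coordinates so that $\mathbf L=\operatorname{diag}(\ell_a)$, and let $k$ run over the coupled directions, for which $\ell_k>0$. We show in Appendix C that

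$$
K_1=\sum_{\substack{a<b\\ \ell_a+\ell_b>0}}\frac{\langle\Omega_{ab}^2\rangle_{\rm res}}{\ell_a+\ell_b}
+\big\langle\mathbf R_1\cdot(2\boldsymbol\nu_{\rm res}+\nabla\chi)\big\rangle_{\rm res}, \tag{18}
$$

where $\mathbf R_1$ and $\chi\in\mathcal P$ are defined by

$$
\mathbf R_1=\sum_k\frac{F_k\partial_k\mathbf F_v+\frac12\partial_k^2\mathbf F_v}{\ell_k}\bigg|_{\mathbf u=\mathbf 0},\qquad
-\mathcal L_{\rm res}\chi=|\boldsymbol\nu_{\rm res}|^2-\Phi_{\rm res}. \tag{19}
$$

The first term in Eq. (18) is nonnegative and generalizes $K_u+K_v$ of Ref. [1]. The second generalizes their $\tilde K$. It vanishes when the residual dynamics obeys detailed balance, since $\boldsymbol\nu_{\rm res}=\mathbf 0$ and $\chi$ is then constant.

The correction $\mathbf R_1$ to the residual drift has two parts. One comes from the mean displacement $F_k/(\omega\ell_k)$ of the coupled variables. The other comes from their variance $1/(\omega\ell_k)$ and has no linear counterpart.

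Suppose that identical units with diagonal noise are coupled through one coordinate each, on a connected graph with Laplacian eigenvalues $\lambda_m$. Then

$$
K_1=\kappa_n\sum_{m=2}^n\frac1{\lambda_m}, \tag{20}
$$

where $\kappa_n$ does not depend on the graph. The sum is the Kirchhoff index divided by $n$, a quantity that also governs the robustness of synchrony [18]. Rewiring can thus change the size of the first-order correction, but never its sign.

### D. Examples

*Hair bundles.* Consider the hair-bundle array of Ref. [1] with the linearized membrane force used there. Its drift has the form $-\boldsymbol\Gamma^{-1}[\mathbf S\mathbf x+\mathbf B(\mathbf x)+\omega\mathbf K'\mathbf x]$. Here $\boldsymbol\Gamma$ is the friction matrix, $\mathbf S\succ0$ is the stiffness of the gating and pivot springs, and $\mathbf K'\succeq0$ describes the membrane. The term $\mathbf B$ is affine in the sigmoidal open probabilities, so it is bounded together with all its derivatives.

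Equation (3) therefore holds with $\boldsymbol\Pi=\boldsymbol\Gamma$ and $\omega_0=0$. All bundle positions have the same temperature, so the coupling is balanced. Equations (16)–(20) thus prove the convergence that Ref. [1] observed numerically. They hold at every motor force, including the range of spontaneous oscillation.

*Failure of linearization.* Take $n\ge2$ identical planar units $\mathbf z_i$ with unit diffusion and

$$
\mathbf F(\mathbf z)=-\mathbf z+\theta e^{-s|\mathbf z|^2/4}\,\mathbf z^\perp,\qquad s\ge0,\quad\theta\ne0, \tag{21}
$$

where $\mathbf z^\perp$ is $\mathbf z$ rotated by a right angle. The origin attracts all deterministic trajectories. Couple both coordinates on a connected graph. The residual dynamics is then a single unit with diffusion constant $1/n$.

At diffusion constant $D$, a single unit has $p\propto e^{-|\mathbf z|^2/2D}$, and $\boldsymbol\nu$ equals the rotational term. A Gaussian integral gives the EPR $2\theta^2/(1+sD)^2$. By Eq. (16),

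$$
\lim_{\omega\to\infty}\frac{\Phi(\omega)}{\Phi(0)}=\frac{n(1+s)^2}{(n+s)^2}. \tag{22}
$$

Linearization at the fixed point predicts $1/n$ for all $s$. The true ratio exceeds one exactly when $s>\sqrt n$, and it tends to $n$ as $s\to\infty$.

## V. UNEQUAL TEMPERATURES AND NONRECIPROCAL COUPLING

We now assume only (i)–(iii). Appendix B constructs a function $\sigma\in\mathcal P$, independent of $\omega$, for which the identity

$$
\Phi(\omega)=\omega\,\Phi_{\rm net}+\langle\sigma\rangle \tag{23}
$$

is exact. The slope is

$$
\Phi_{\rm net}=2\operatorname{tr}(\mathbf D\mathbf W)-\operatorname{tr}\mathbf L,\qquad
\mathbf W=\int_0^\infty e^{-t\mathbf L^\top}\mathbf L^\top\mathbf D^{-1}\mathbf L\,e^{-t\mathbf L}\,dt. \tag{24}
$$

The average $\langle\sigma\rangle$ tends to $\langle\sigma\rangle_{\rm res}$ and has an expansion to all orders in $1/\omega$. The slope is nonnegative, and it vanishes if and only if Eq. (5) holds.

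There are thus only two possibilities. A balanced coupling gives convergence to $\Phi_{\rm res}$. Any other coupling gives linear growth, at a rate that the internal forces cannot change.

For example, let $y_1$ and $y_2$ have independent noises with diffusion constants $D_1$ and $D_2$, and coupling drifts $-\omega k_1(y_1-y_2)$ and $-\omega k_2(y_2-y_1)$ with $k_1+k_2>0$. For diagonal $\mathbf D$, Eq. (24) gives

$$
\Phi_{\rm net}=\frac{(k_1D_2-k_2D_1)^2}{(k_1+k_2)D_1D_2}. \tag{25}
$$

At $k_1=k_2=1$ this is the slope found for a linear pair in Sec. V B of Ref. [1].

## VI. DISCUSSION

Convergence to the residual EPR does not depend on Gaussian statistics, weak noise, or proximity to a fixed point. For confining forces, it holds exactly when the coupling is balanced. The value of the limit, however, must be computed from the nonlinear residual dynamics, as Eq. (22) shows. At finite coupling, Eqs. (13) and (14) identify the mechanism of EPR reduction: balanced coupling increases the contraction of areas and leaves the vorticity fixed.

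Our results assume constant nondegenerate noise, linear coupling, and no boundaries. They do not cover the reflecting boundaries in the chemotaxis model of Ref. [1], or the radial and phase couplings of Ref. [2]. The series (16) is asymptotic, and its remainder constants may depend on $n$. The finite-coupling upper bounds are explicit in $n$ but require area contraction, which excludes deterministic limit cycles [17]. Finite-coupling bounds of this kind for oscillators remain to be found.

## APPENDIX A: THE STATIONARY STATE

### 1. Moments and regularity

Let $\mathcal L=\mathbf f\cdot\nabla+\mathbf D:\nabla^2$ and $V=1+\mathbf x\cdot\boldsymbol\Pi\mathbf x$. Equation (3) gives, for every $q\ge1$,

$$
\mathcal LV^q\le C_q-c_qV^q, \tag{A1}
$$

with positive constants independent of $\omega\ge\omega_0$. For a nondegenerate diffusion with smooth coefficients, Eq. (A1) has the following standard consequences [19]. The process does not explode and has a unique stationary density, which is smooth and positive. Its moments obey $\langle V^q\rangle\le C_q/c_q$. If $|g|\le V^q$, then $|\mathbb E_{\mathbf x}g(\mathbf x_t)-\langle g\rangle|/V^q(\mathbf x)$ decays exponentially in $t$, uniformly in $\mathbf x$. In particular,

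$$
\sup_{\omega\ge\omega_0}|\langle g\rangle|<\infty\quad\text{for each fixed }g\in\mathcal P. \tag{A2}
$$

This is the only estimate that we need uniformly in $\omega$.

Fix $\omega$, and let $z$ solve $\mathbf D:\nabla^2z+\mathbf a\cdot\nabla z+Zz=g$ with $\mathbf a,Z,g\in\mathcal P$. Here $z$ may have several components, coupled through the matrix $Z$. Rescale the ball of radius $(1+|\mathbf x|)^{-m}$ about $\mathbf x$ to unit size. For $m$ large, the rescaled coefficients and any prescribed number of their derivatives are bounded uniformly in $\mathbf x$. Interior elliptic estimates [20] then bound each derivative of $z$ at $\mathbf x$ by a polynomial times the sum of $\sup|z|$ and a $C^j$ norm of $g$ on that ball. Hence *every polynomially bounded solution belongs to $\mathcal P$*.

This has two consequences. First, for $g\in\mathcal P$, the solution $h=\int_0^\infty[\mathbb E_{\mathbf x}g(\mathbf x_t)-\langle g\rangle]dt$ of the Poisson equation $-\mathcal Lh=g-\langle g\rangle$ [11] belongs to $\mathcal P$. It is unique in $\mathcal P$ up to a constant.

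Second, $p$ solves an equation of the above form with $g=0$. Harnack's inequality [20] on the same balls bounds $\sup p$ by a constant times $p(\mathbf x)$. Every derivative of $p$ is thus at most a polynomial times $p$. Therefore $\ln p$ and $\boldsymbol\nu$ belong to $\mathcal P$, and integrations by parts against $p$ within $\mathcal P$ produce no boundary terms.

### 2. Confinement of the residual dynamics

Letting $\omega\to\infty$ in Eq. (3) gives $\mathbf u\cdot\boldsymbol\Pi_{uu}\boldsymbol\Lambda\mathbf u+\mathbf v\cdot\boldsymbol\Pi_{vu}\boldsymbol\Lambda\mathbf u\ge0$ for all $\mathbf u,\mathbf v$. This forces $\boldsymbol\Pi_{vu}=\mathbf 0$. Setting $\mathbf u=\mathbf 0$ in Eq. (3) then gives

$$
\mathbf v\cdot\boldsymbol\Pi_{vv}\mathbf R(\mathbf v)\le C-c|\mathbf v|^2. \tag{A3}
$$

The preceding subsection therefore also applies to Eq. (4).

Conversely, suppose that Eq. (A3) holds and that $\mathbf F$ has a bounded Jacobian. Choose $\boldsymbol\Pi_{uu}\succ0$ with $\boldsymbol\Pi_{uu}\boldsymbol\Lambda+\boldsymbol\Lambda^\top\boldsymbol\Pi_{uu}=2\mathbf I$, and set $\boldsymbol\Pi_{vu}=\mathbf 0$. Then

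$$
\mathbf x\cdot\boldsymbol\Pi\mathbf f\le C-c|\mathbf v|^2+C'|\mathbf u|(1+|\mathbf u|+|\mathbf v|)-\omega|\mathbf u|^2 .
$$

Young's inequality gives Eq. (3) for sufficiently large $\omega_0$.

### 3. Current identities

For a vector field $\boldsymbol\xi\in\mathcal P$, put $\mathcal A\boldsymbol\xi=\mathbf f\cdot\boldsymbol\xi+\nabla\cdot(\mathbf D\boldsymbol\xi)$. Integration by parts and $\nabla\cdot(p\boldsymbol\nu)=0$ give

$$
\langle\boldsymbol\nu\cdot\boldsymbol\xi\rangle=\langle\mathcal A\boldsymbol\xi\rangle,\qquad
\langle\boldsymbol\nu\cdot\nabla g\rangle=\langle\mathcal Lg\rangle=0\quad(g\in\mathcal P). \tag{A4}
$$

Taking $g=\ln p$, we obtain

$$
\Phi=\langle\boldsymbol\nu\cdot\mathbf D^{-1}\mathbf f\rangle=\langle\mathbf f\cdot\mathbf D^{-1}\mathbf f+\nabla\cdot\mathbf f\rangle. \tag{A5}
$$

When $\mathbf D=\mathbf I$, we extend $\mathcal A$ to antisymmetric tensor fields by $(\mathcal Aw)_{b\cdots}=\sum_a(f_a+\partial_a)w_{ab\cdots}$. For $w$ of rank two, all terms of $\mathcal A\mathcal Aw$ that are symmetric in $a,b$ cancel. What remains is $\sum_{a,b}(\partial_bf_a)w_{ab}=-\Omega\cdot w$. Thus

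$$
\langle\boldsymbol\nu\cdot\mathcal Aw\rangle=-\langle\Omega\cdot w\rangle\quad(w\in\mathcal P). \tag{A6}
$$

## APPENDIX B: STRONG-COUPLING EXPANSION

Balance is not assumed in this appendix. We write $\mathcal L=\mathcal L_0-\omega\,\mathbf L\mathbf x\cdot\nabla$, where $\mathcal L_0=\mathbf F\cdot\nabla+\mathbf D:\nabla^2$.

### 1. Stationary averages

For $g\in\mathcal P$ with $g(\mathbf 0,\mathbf v)=0$, define

$$
\mathcal Sg(\mathbf u,\mathbf v)=\int_0^\infty g(e^{-t\boldsymbol\Lambda}\mathbf u,\mathbf v)\,dt. \tag{B1}
$$

A $\mathbf u$ derivative of the integrand produces an exponentially decaying factor. Pure $\mathbf v$ derivatives of $g$ vanish at $\mathbf u=\mathbf 0$, so they also decay exponentially along the flow. Hence $\mathcal Sg\in\mathcal P$.

We have $\mathbf L\mathbf x\cdot\nabla\mathcal Sg=-\int_0^\infty\frac d{dt}g(e^{-t\mathbf L}\mathbf x)\,dt=g$. The identity $\langle\mathcal L\mathcal Sg\rangle=0$ therefore reads

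$$
\omega\langle g\rangle=\langle\mathcal L_0\mathcal Sg\rangle. \tag{B2}
$$

For general $g\in\mathcal P$, let $h_g(\mathbf v)\in\mathcal P$ solve $-\mathcal L_{\rm res}h_g=g(\mathbf 0,\cdot)-\langle g\rangle_{\rm res}$, and set

$$
\tilde g=g-\langle g\rangle_{\rm res}+\mathcal L_0h_g,\qquad \mathcal Tg=\mathcal L_0\mathcal S\tilde g. \tag{B3}
$$

At $\mathbf u=\mathbf 0$ we have $\mathcal L_0h_g=\mathcal L_{\rm res}h_g$, so $\tilde g$ vanishes there. Thus $\mathcal T$ maps $\mathcal P$ into itself, and it does not depend on $\omega$.

Since $h_g$ depends only on $\mathbf v$, we also have $\langle\mathcal L_0h_g\rangle=\langle\mathcal Lh_g\rangle=0$. Applying Eq. (B2) to $\tilde g$ gives $\langle g\rangle=\langle g\rangle_{\rm res}+\omega^{-1}\langle\mathcal Tg\rangle$. By iteration,

$$
\langle g\rangle=\sum_{j=0}^M\frac{\langle\mathcal T^jg\rangle_{\rm res}}{\omega^j}+\frac{\langle\mathcal T^{M+1}g\rangle}{\omega^{M+1}}. \tag{B4}
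$$

The last numerator is bounded uniformly in $\omega$ by Eq. (A2).

### 2. Decomposition of the EPR

Let $e(\mathbf x)=\mathbf L\mathbf x\cdot\mathbf D^{-1}\mathbf L\mathbf x$. Equation (A5) becomes

$$
\Phi=\omega^2\langle e\rangle-2\omega\langle\mathbf F\cdot\mathbf D^{-1}\mathbf L\mathbf x\rangle-\omega\operatorname{tr}\mathbf L+\langle\mathbf F\cdot\mathbf D^{-1}\mathbf F+\nabla\cdot\mathbf F\rangle .
$$

Since $\mathcal Se=\mathbf x\cdot\mathbf W\mathbf x$, Eq. (B2) gives $\omega\langle e\rangle=2\langle\mathbf F\cdot\mathbf W\mathbf x\rangle+2\operatorname{tr}(\mathbf D\mathbf W)$. The function $g_*=2\mathbf F\cdot(\mathbf W-\mathbf D^{-1}\mathbf L)\mathbf x$ vanishes at $\mathbf u=\mathbf 0$. Applying Eq. (B2) to $g_*$ proves Eq. (23) with

$$
\sigma=\mathbf F\cdot\mathbf D^{-1}\mathbf F+\nabla\cdot\mathbf F+\mathcal L_0\mathcal Sg_*. \tag{B5}
$$

Equation (B4) then gives the expansion of $\langle\sigma\rangle$, with coefficients $K_j=\langle\mathcal T^j\sigma\rangle_{\rm res}$.

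### 3. Sign of the slope

Let $\boldsymbol\Sigma=2\int_0^\infty e^{-t\boldsymbol\Lambda}\mathbf D_{uu}e^{-t\boldsymbol\Lambda^\top}dt\succ0$, so that $\boldsymbol\Lambda\boldsymbol\Sigma+\boldsymbol\Sigma\boldsymbol\Lambda^\top=2\mathbf D_{uu}$. Put $\hat{\boldsymbol\Sigma}=\operatorname{diag}(\boldsymbol\Sigma,\mathbf 0)$, $\boldsymbol\Sigma^+=\operatorname{diag}(\boldsymbol\Sigma^{-1},\mathbf 0)$, and $\mathbf Y=\mathbf L-\mathbf D\boldsymbol\Sigma^+$. Expanding the square gives

$$
\operatorname{tr}(\mathbf Y^\top\mathbf D^{-1}\mathbf Y\hat{\boldsymbol\Sigma})
=2\operatorname{tr}(\mathbf D\mathbf W)-2\operatorname{tr}\boldsymbol\Lambda+\operatorname{tr}(\boldsymbol\Sigma^{-1}\mathbf D_{uu})=\Phi_{\rm net}. \tag{B6}
$$

The last step uses $\operatorname{tr}(\boldsymbol\Sigma^{-1}\mathbf D_{uu})=\operatorname{tr}\boldsymbol\Lambda$, which follows from the Lyapunov equation. Hence $\Phi_{\rm net}\ge0$.

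The $\mathbf v$ columns of $\mathbf Y$ vanish, so $\Phi_{\rm net}=0$ implies $\mathbf Y=\mathbf 0$. Then $\mathbf L\mathbf D=\mathbf D\boldsymbol\Sigma^+\mathbf D$ is symmetric. Conversely, Eq. (5) gives $\mathbf W=\int_0^\infty\mathbf D^{-1}\mathbf L^2e^{-2t\mathbf L}dt=\mathbf D^{-1}\mathbf L/2$, and so $\Phi_{\rm net}=0$.

## APPENDIX C: BALANCED COUPLING

Here $\mathbf D=\mathbf I$ and $\mathbf L=\operatorname{diag}(\ell_a)$. The index $k$ labels coupled directions and $r$ labels residual ones.

### 1. Convergence of currents and EPR

For a vector field $\boldsymbol\xi\in\mathcal P$ independent of $\omega$, let $\boldsymbol\xi^\circ=(\mathbf 0,\boldsymbol\xi_v(\mathbf 0,\mathbf v))$ and $\psi=\mathcal S(\boldsymbol\xi\cdot\mathbf L\mathbf x)$. Define

$$
w_{ab}=\int_0^\infty e^{-(\ell_a+\ell_b)t}(\partial_a\xi_b-\partial_b\xi_a)(e^{-t\mathbf L}\mathbf x)\,dt,\qquad
\beta_b=\sum_k\ell_ku_kw_{kb}, \tag{C1}
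$$

with $w_{ab}=0$ when $\ell_a=\ell_b=0$. These fields belong to $\mathcal P$. As in the proof of the Poincaré lemma, differentiation under the integral gives

$$
\partial_b\psi+\beta_b=-\int_0^\infty\frac d{dt}\Big[e^{-\ell_bt}\xi_b(e^{-t\mathbf L}\mathbf x)\Big]dt=\xi_b-\xi_b^\circ. \tag{C2}
$$

By Eq. (A4), it follows that $\langle\boldsymbol\nu\cdot\boldsymbol\xi\rangle=\langle\mathcal A(\boldsymbol\xi^\circ+\boldsymbol\beta)\rangle$.

Both $\boldsymbol\xi^\circ$ and $\boldsymbol\beta$ are orthogonal to $\mathbf L\mathbf x$, the latter because $w$ is antisymmetric. Hence $\mathcal A(\boldsymbol\xi^\circ+\boldsymbol\beta)$ does not depend on $\omega$. At $\mathbf u=\mathbf 0$ we have $\boldsymbol\beta=\mathbf 0$ and $\nabla\cdot\boldsymbol\beta=\sum_k\ell_kw_{kk}=0$, so this function reduces to $\mathbf R\cdot\boldsymbol\xi_v+\nabla_v\cdot\boldsymbol\xi_v$. Equation (B4), together with Eq. (A4) for the residual dynamics, gives

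$$
\langle\boldsymbol\nu\cdot\boldsymbol\xi\rangle=\langle\boldsymbol\nu_{\rm res}\cdot\boldsymbol\xi_v\rangle_{\rm res}+O(\omega^{-1}). \tag{C3}
$$

The field $\mathbf L\mathbf x$ is a gradient, so $\Phi=\langle\boldsymbol\nu\cdot\mathbf F\rangle$. Taking $\boldsymbol\xi=\mathbf F$ in Eq. (C3) gives $\Phi=\Phi_{\rm res}+O(\omega^{-1})$. With Appendix B, this proves Eq. (16).

The left side of Eq. (17) equals $\Phi-2\langle\boldsymbol\nu_v\cdot\boldsymbol\nu_{\rm res}\rangle+\langle|\boldsymbol\nu_{\rm res}|^2\rangle$. By Eqs. (C3) and (B4), both averages are $\Phi_{\rm res}+O(\omega^{-1})$. This proves Eq. (17).

### 2. First-order coefficient

Define $\mathcal Dg=\sum_k\ell_k^{-1}(F_k\partial_kg+\frac12\partial_k^2g)|_{\mathbf u=\mathbf 0}$. The function $\mathcal S\tilde g$ vanishes at $\mathbf u=\mathbf 0$, where $\partial_k\mathcal S\tilde g=\partial_k\tilde g/\ell_k$ and $\partial_k^2\mathcal S\tilde g=\partial_k^2\tilde g/(2\ell_k)$. Since $\mathbf R_1=\mathcal D\mathbf F_v$, we find

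$$
\mathcal Tg\,|_{\mathbf u=\mathbf 0}=\mathcal D\tilde g=\mathcal Dg+\mathbf R_1\cdot\nabla h_g. \tag{C4}
$$

Now take $\boldsymbol\xi=\mathbf F$ in Eq. (C1), so that $\Phi=\langle\boldsymbol\nu\cdot\mathbf F^\circ\rangle+\langle\boldsymbol\nu\cdot\boldsymbol\beta\rangle$. The first term is the average of $g=\mathbf R\cdot\mathbf F_v+\nabla_v\cdot\mathbf R$. By Eqs. (B4) and (C4),

$$
\langle\boldsymbol\nu\cdot\mathbf F^\circ\rangle=\Phi_{\rm res}+\omega^{-1}\langle\mathbf R_1\cdot(\mathbf R+\nabla h)\rangle_{\rm res}+O(\omega^{-2}), \tag{C5}
$$

where $-\mathcal L_{\rm res}h=|\mathbf R|^2+\nabla\cdot\mathbf R-\Phi_{\rm res}$.

For the second term, write $\mathcal Aw=\boldsymbol\zeta-\omega\boldsymbol\beta$, where $\zeta_b=\sum_a(F_a+\partial_a)w_{ab}$ is independent of $\omega$. Equations (A6), (B4), and (C3) give

$$
\omega\langle\boldsymbol\nu\cdot\boldsymbol\beta\rangle=\langle\Omega\cdot w\rangle+\langle\boldsymbol\nu\cdot\boldsymbol\zeta\rangle
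=\langle\Omega\cdot w+\boldsymbol\nu_{\rm res}\cdot\boldsymbol\zeta_v\rangle_{\rm res}+O(\omega^{-1}). \tag{C6}
$$

At $\mathbf u=\mathbf 0$ we have $w_{ab}=\Omega_{ab}/(\ell_a+\ell_b)$ for $\ell_a+\ell_b>0$, which produces the first term of Eq. (18). There we also have

$$
\zeta_r=\sum_k\frac{F_k\Omega_{kr}+\frac12\partial_k\Omega_{kr}}{\ell_k}
=R_{1,r}-\partial_r\sum_k\frac{F_k^2+\partial_kF_k}{2\ell_k}.
$$

The gradient drops out by Eq. (A4). The remaining first-order terms of Eqs. (C5) and (C6) add up to $\langle\mathbf R_1\cdot(\mathbf R+\boldsymbol\nu_{\rm res}+\nabla h)\rangle_{\rm res}$.

Finally, set $\chi=h+\ln p_{\rm res}$. Then $\mathbf R+\nabla h=\boldsymbol\nu_{\rm res}+\nabla\chi$. Using $\nabla\cdot(p_{\rm res}\boldsymbol\nu_{\rm res})=0$, we obtain

$$
-\mathcal L_{\rm res}\chi=\mathbf R\cdot\boldsymbol\nu_{\rm res}+\nabla\cdot\boldsymbol\nu_{\rm res}-\Phi_{\rm res}=|\boldsymbol\nu_{\rm res}|^2-\Phi_{\rm res}.
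$$

This proves Eq. (18).

### 3. Dependence on the graph

In the setting of Eq. (20), the coupled directions are the unit eigenvectors $\mathbf e_m$, $m\ge2$, of the Laplacian. They span the zero-sum subspace of $\mathbb R^n$. The residual dynamics is the same for every connected graph.

The vorticity is block diagonal over units, and each unit has only one coupled coordinate. Thus $\Omega$ vanishes on every pair of coupled directions. Equations (18) and (19) then give $K_1=\sum_{m\ge2}Q(\mathbf e_m)/\lambda_m$, where $Q$ is a quadratic form on the zero-sum subspace that does not depend on the graph.

Because the units are identical, $Q$ is invariant under their permutations. Every such form is a multiple of $|\mathbf e|^2$, which proves Eq. (20).

## APPENDIX D: FINITE-COUPLING BOUNDS

Here $\mathbf D=\mathbf I$. Condition (12) is assumed in Subsections 1 and 2.

### 1. An equation for a two-form

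Regard antisymmetric tensor fields as differential forms, with exterior derivative $d$, so that $\Omega=d\mathbf f$. Cartan's formula gives

$$
d\mathcal A+\mathcal Ad=\mathcal L+\mathcal J,\qquad
(\mathcal Jz)_{a_1\dots a_j}=\sum_{i=1}^j\sum_b(\partial_{a_i}f_b)\,z_{a_1\dots b\dots a_j}. \tag{D1}
$$

Here $b$ occupies the $i$th slot, and $\mathcal L$ acts on each component.

On $j$-forms, the eigenvalues of the symmetric part of $-\mathcal J$ are the sums of $j$ eigenvalues of $\mathbf H$ with distinct indices. For $j=2$, this symmetric part is $\mathcal G\succeq\gamma_0$. For $j=3$ it is also at least $\gamma_0$, because $h_3\ge h_2\ge\gamma_0/2$. For $z\in\mathcal P$, the identity $\langle\mathcal L|z|^2\rangle=0$ yields

$$
-\langle z\cdot(\mathcal L+\mathcal J)z\rangle=\langle|\nabla z|^2\rangle-\langle z\cdot\mathcal Jz\rangle. \tag{D2}
$$

We now construct a two-form $w\in\mathcal P$ with

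$$
-(\mathcal L+\mathcal J)w=\Omega. \tag{D3}
$$

On a ball with zero boundary values, the bilinear form of $-(\mathcal L+\mathcal J)$ with weight $p$ is coercive, by the calculation in Eq. (D2). The Lax–Milgram theorem and elliptic regularity give a smooth solution on that ball. It satisfies

$$
\mathcal L|w|^2=2|\nabla w|^2+2w\cdot\mathcal Gw-2w\cdot\Omega\ge\gamma_0|w|^2-|\Omega|^2/\gamma_0 .
$$

Let $U=A(V^q+C_q/\gamma_0)$. By Eq. (A1), we have $(\mathcal L-\gamma_0)U\le-|\Omega|^2/\gamma_0$ for sufficiently large $A$ and $q$. The maximum principle gives $|w|^2\le U$, whatever the radius of the ball. By interior estimates, a subsequence converges locally to a solution of Eq. (D3) as the radius grows. This solution is polynomially bounded, so it belongs to $\mathcal P$ by Appendix A 1.

### 2. Exact formula and upper bound

By Eq. (D1), $d$ commutes with $\mathcal L+\mathcal J$. Thus $(\mathcal L+\mathcal J)dw=-d\Omega=0$, and Eq. (D2) for three-forms gives $dw=0$.

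Equation (D3) now reads $d(\mathcal Aw+\mathbf f)=0$. Hence $\mathcal Aw+\mathbf f$ is the gradient of a function in $\mathcal P$. Equations (A4)–(A6) and (D2) give

$$
\Phi=\langle\boldsymbol\nu\cdot\mathbf f\rangle=-\langle\boldsymbol\nu\cdot\mathcal Aw\rangle=\langle\Omega\cdot w\rangle
=\langle|\nabla w|^2+w\cdot\mathcal Gw\rangle. \tag{D4}
$$

By the Cauchy–Schwarz inequality,

$$
\Phi^2\le\langle\Omega\cdot\mathcal G^{-1}\Omega\rangle\langle w\cdot\mathcal Gw\rangle\le\langle\Omega\cdot\mathcal G^{-1}\Omega\rangle\,\Phi .
$$

This proves Eq. (14).

Condition (12) implies that the map $z\mapsto\mathbf J_tz\mathbf J_t^\top$ on antisymmetric matrices, and therefore its adjoint, has norm at most $e^{-\gamma_0t}$. By Itô's formula and Eq. (D3), the process $\mathbf J_t^\top w(\mathbf x_t)\mathbf J_t$ has drift $-\mathbf J_t^\top\Omega(\mathbf x_t)\mathbf J_t$. Since $w\in\mathcal P$, its martingale part is square integrable and its mean tends to zero. Hence

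$$
w(\mathbf x)=\int_0^\infty\mathbb E_{\mathbf x}\big[\mathbf J_t^\top\Omega(\mathbf x_t)\mathbf J_t\big]dt .
$$

Substitution into Eq. (D4) proves Eq. (13).

### 3. Planar units

In two dimensions $\mathcal G=\gamma$, which gives the upper bound in Eq. (7).

For a network, condition (8) implies $\mathbf H\succeq\mathbf H_*=\alpha\mathbf I\oplus(\delta\mathbf I+\omega\mathbf K)$. Since $w\cdot\mathcal Gw=\operatorname{tr}(w^\top\mathbf Hw)$, the corresponding operators satisfy $\mathcal G\succeq\mathcal G_*$. The eigenvalues of $\mathcal G_*$ are $2\alpha$, $\alpha+\delta+\omega\lambda_m$, and $2\delta+\omega(\lambda_m+\lambda_{m'})$ with $m\ne m'$. All are positive, so condition (12) holds and $\mathcal G^{-1}\preceq\mathcal G_*^{-1}$.

Expanding each $dy_i$ of $\Omega=\sum_i\Omega_i\,dx_i\wedge dy_i$ in the eigenvectors $\mathbf e_m$ of $\mathbf K$ gives

$$
\Omega\cdot\mathcal G_*^{-1}\Omega=\sum_{i,m}\frac{\Omega_i^2\,(\mathbf e_m)_i^2}{\alpha+\delta+\omega\lambda_m}.
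$$

This proves Eq. (9).

For the lower bounds, take the constant form $w=\sum_idx_i\wedge dy_i$ in Eq. (A6). Its matrix is orthogonal and antisymmetric, so $\boldsymbol\nu\cdot\mathcal Aw=\boldsymbol\nu\cdot w^\top\nabla\ln p$. Hence

$$
\Big(\sum_i\langle\Omega_i\rangle\Big)^2\le\Phi\,\langle|\nabla\ln p|^2\rangle .
$$

By Eq. (A4) and integration by parts, $\langle|\nabla\ln p|^2\rangle=\langle\mathbf f\cdot\nabla\ln p\rangle=-\langle\nabla\cdot\mathbf f\rangle$. This proves Eq. (10) and the lower bound in Eq. (7).

### 4. Linear forces

For linear forces, $-\mathcal J=\mathcal G+\mathcal N$ is constant. Here $\mathcal Nw=\frac12(w\Omega-\Omega w)$ is an antisymmetric operator with $\|\mathcal N\|\le\|\Omega\|$. Under condition (12), Eq. (D3) has a constant solution, and $\Phi=\Omega\cdot(\mathcal G+\mathcal N)^{-1}\Omega$.

Let $\mathcal B=\mathcal G^{-1/2}\mathcal N\mathcal G^{-1/2}$, so that $\|\mathcal B\|\le\|\Omega\|/\gamma_0$. The symmetric part of $(1+\mathcal B)^{-1}$ is $(1+\mathcal B^\top\mathcal B)^{-1}$. Therefore

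$$
\Omega\cdot\mathcal G(\omega)^{-1}\Omega\le\big(1+\|\Omega\|^2/\gamma_0^2\big)\Phi(\omega).
$$

For $\omega'\ge\omega$ we have $\mathcal G(\omega')\succeq\mathcal G(\omega)$. Applying Eq. (14) at $\omega'$ proves Eq. (15).
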